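# Coherence generation with arbitrary Hamiltonians: sharp bounds and hardness of approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherence generating capacity of a Hamiltonian is the largest rate at which it can increase the relative entropy of coherence. Scalici, Naseri and Streltsov evaluated it for qubits and maximized it over Hamiltonians of bounded Hilbert–Schmidt norm. They asked whether it can be found for a given Hamiltonian in higher dimension, analytically or by semidefinite programming. We show that the capacity of every $d$-dimensional Hamiltonian lies between $0.8955\ldots$ and about $\ln d$ times the operator norm of its off-diagonal part. Both bounds are optimal, and we identify a Hamiltonian of least capacity in each dimension. We then prove that no efficient method can do much better. Approximating the capacity within any constant factor is NP-hard, and a factor $(\ln d)^{1-\varepsilon}$ cannot be achieved unless NP has quasi-polynomial algorithms.

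## I. Introduction

A quantum resource theory describes what can be achieved when only certain states and operations are available at no cost [1]. In the theory of coherence [2,3], the free states are diagonal in a reference basis $\{|j\rangle\}$, and the free operations preserve this set. Asymptotic distillation is governed by the relative entropy of coherence [3,4],
$$C_{\rm r}(\rho)=S(\Delta[\rho])-S(\rho),$$
where $S$ is the von Neumann entropy and $\Delta$ deletes all off-diagonal elements. We use natural logarithms, so values in bits are obtained by dividing by $\ln 2$.

Since free operations cannot supply coherence, it is natural to ask how quickly other processes can. For quantum channels this was studied in [5,6]. For continuous unitary evolution, Scalici, Naseri and Streltsov [7] introduced the *coherence generating capacity*
$$C_{\rm gen}(H)=\max_\rho\frac{d}{dt}C_{\rm r}(e^{-itH}\rho\,e^{itH})\Big|_{t=0},$$
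in analogy with entangling rates [8,9]. Their main theorem states that
$$\max_{\|H\|_2\le1}C_{\rm gen}(H)=\sqrt{2f_d}.\tag{1}$$
Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $f_d$ is the largest variance of the surprisal $-\ln p_j$ over distributions $p$ on $d$ points. They also evaluated $C_{\rm gen}(H)$ for all qubit Hamiltonians, and left the case of a given Hamiltonian with $d>2$ open.

Related work gives upper bounds on coherence rates [10,11] and on entangling rates under variance or norm constraints [9,12,13]. These results limit what the best Hamiltonian in a class can do. To our knowledge, neither a dimension-independent lower bound for individual Hamiltonians nor any hardness result for $C_{\rm gen}$ was known.

In this article we treat arbitrary Hamiltonians in arbitrary dimension. Theorem 1 gives the optimal lower and upper bounds on $C_{\rm gen}(H)$ in terms of the operator norm of $H-\Delta[H]$. It recovers the qubit solution and leads to Eq. (1) for every unitarily invariant norm. It also determines the capacity efficiently up to a factor $O(\ln d)$. Theorem 5 shows that this factor is essentially the best possible for polynomial-time algorithms. In particular, an efficiently computable formula or an efficient semidefinite program for $C_{\rm gen}$ would imply $\mathrm P=\mathrm{NP}$.

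## II. Coherence generating capacity of a given Hamiltonian

By Proposition 1 of [7] and its proof, the derivative of the coherence at the state $\rho$ is
$$\Gamma_H(\rho)=i\,\mathrm{Tr}(H[\rho,\ln\Delta[\rho]])=i\sum_{j\ne k}H_{kj}\rho_{jk}\ln\frac{\rho_{kk}}{\rho_{jj}}.\tag{2}$$
Terms with $\rho_{jj}\rho_{kk}=0$ are zero. This expression is homogeneous, so $\Gamma_H(\rho)\le C_{\rm gen}(H)\,\mathrm{Tr}\rho$ for all positive semidefinite $\rho$. It does not depend on the diagonal of $H$.

We will often work with a purification $\psi=\sum_j|j\rangle\otimes\psi_j$. Throughout, the components $\psi_j$ are vectors in an auxiliary space on which all operators act trivially, so mixed states are always included. With $L_\psi=\sum_j\ln\|\psi_j\|^2\,|j\rangle\langle j|$, Eq. (2) becomes
$$\Gamma_H(\psi)=2\,\mathrm{Im}\langle H\psi|L_\psi\psi\rangle.\tag{3}$$

Let $x\approx1.5434$ be the positive solution of $x\tanh(x/2)=1$, and set
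$$\kappa=\frac{x}{\cosh^2(x/2)}=x-\frac1x\approx0.8955.$$
For $d\ge2$ we define the Hamiltonian of the complete graph and its capacity,
$$J_d=\frac1{d-1}\sum_{j\ne k}|j\rangle\langle k|,\qquad\kappa_d=C_{\rm gen}(J_d).$$
The operator norm is denoted by $\|\cdot\|$.

**Theorem 1.** *For any Hamiltonian $H$ in dimension $d\ge2$, with off-diagonal part $K=H-\Delta[H]$,*
$$\kappa_d\,\|K\|\le C_{\rm gen}(H)\le2\sqrt{f_d}\,\|K\|.\tag{4}$$
*In every dimension, each bound is attained with $K\neq0$. Moreover,*
$$\kappa\le\kappa_d\le\frac d{d-1}\,\kappa,\tag{5}$$
*so $\kappa$ is the optimal dimension-independent constant.*

*Proof.* For the lower bound we randomly modulate the amplitudes of an eigenvector. Let $v$ be a unit eigenvector of $K$ whose eigenvalue satisfies $|\lambda|=\|K\|$. Let $\sigma$ be a random positive semidefinite matrix whose distribution is invariant under permutations of the basis, with $\mathbb E\,\sigma_{jj}=1$. The matrix
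$$\rho_{jk}=v_j\bar v_k\,\sigma_{jk}$$
is positive semidefinite, and $\mathbb E\,\mathrm{Tr}\rho=1$. Hence $C_{\rm gen}(H)\ge\mathbb E\,\Gamma_K(\rho)$.

The logarithm in Eq. (2) splits into a contribution from $v$ and one from $\sigma$. Permutation invariance then gives
$$\mathbb E\,\Gamma_K(\rho)=\mathbb E[\sigma_{01}]\,\Gamma_K(v)+\langle v|K|v\rangle\,\mathbb E\Big[i\sigma_{01}\ln\frac{\sigma_{11}}{\sigma_{00}}\Big].$$
Since $v$ is an eigenvector, $\Gamma_K(v)=0$. Replacing $\sigma$ by its complex conjugate reverses the sign of the last expectation. Therefore
$$C_{\rm gen}(H)\ge\|K\|\,\Big|\mathbb E\Big[i\sigma_{01}\ln\frac{\sigma_{11}}{\sigma_{00}}\Big]\Big|.\tag{6}$$

Now let $\sigma/d$ be an optimal state for $J_d$, with its basis permuted uniformly at random. By Eq. (2), the expectation in Eq. (6) equals $\kappa_d$. This proves the lower bound in Eq. (4). It is attained by $J_d$, because $\|J_d\|=1$.

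Next take $\sigma_{jk}=g_j\bar g_k$, where the $g_j$ are independent copies of
$$g=\begin{cases}e^{-x/2}&\text{with probability }e^x/(1+e^x),\\ i\,e^{x/2}&\text{with probability }1/(1+e^x).\end{cases}\tag{7}$$
Then $\mathbb E|g|^2=1$, and
$$a=\mathbb E\,g=\frac{1+i}{2\cosh(x/2)},\qquad b=\mathbb E[g\ln|g|^2]=ixa.$$
The expectation in Eq. (6) is $2\,\mathrm{Im}(\bar ab)=\kappa$. Choosing $H=J_d$ shows that $\kappa_d\ge\kappa$.

For the other half of Eq. (5), note that $J_d$ is the off-diagonal part of $\frac d{d-1}|+\rangle\langle+|$, where $|+\rangle$ is the uniform superposition. Given a unit vector $\psi$, now let $g=\sqrt d\,\psi_j$ with $j$ uniformly random. Put $\tau=\|g\|^2$, $a=\mathbb E\,g$ and $b=\mathbb E[g\ln\tau]$. Equation (3) gives
$$\Gamma_{|+\rangle\langle+|}(\psi)=2\,\mathrm{Im}\langle a|b\rangle=\frac{\|b+ixa\|^2-\|b-ixa\|^2}{2x}\le\frac1{2x}\Big(\mathbb E\sqrt{\tau(x^2+\ln^2\tau)}\Big)^2.$$
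As shown in Appendix A, all $\tau\ge0$ satisfy
$$\sqrt{\tau(x^2+\ln^2\tau)}\le\frac{x\,(1+\tau)}{\sqrt2\cosh(x/2)}.\tag{8}$$
Since $\mathbb E\tau=1$, we obtain $\Gamma_{|+\rangle\langle+|}(\psi)\le\kappa$, which completes Eq. (5).

The upper bound in Eq. (4) follows from the Cauchy–Schwarz argument that Bravyi used for entanglement [9]. Equation (3) is unchanged if real multiples of the identity are subtracted from $H$ and $L_\psi$. Subtracting the midpoint of the spectrum of $H$ and the mean of $L_\psi$, we find
$$C_{\rm gen}(H)\le(\lambda_{\max}-\lambda_{\min})\sqrt{f_d},\tag{9}$$
where $\lambda_{\max}$ and $\lambda_{\min}$ are the extreme eigenvalues of $H$. Applying this to $K$ gives the claim. By [7], equality holds for
$$H_\star=i(|0\rangle\langle\phi|-|\phi\rangle\langle0|),\qquad|\phi\rangle=\frac{1}{\sqrt{d-1}}\sum_{j=1}^{d-1}|j\rangle.\qquad\blacksquare$$

Thus, at fixed $\|K\|$, the complete graph is a worst generator of coherence, and the star graph $H_\star$ is a best one.

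The proof also supplies a good pure input for any $H$. Take $\psi_j=g_jv_j$ with $g_j$ as in Eq. (7), conjugated if $\lambda<0$. The quantity $\Gamma_H(\psi)-\kappa\|K\|\|\psi\|^2$ has mean zero, and each of its terms involves at most two of the $g_j$. Fixing the $g_j$ one at a time without lowering the conditional mean efficiently produces a state with rate at least $\kappa\|K\|$.

For a qubit, $J_2$ and $H_\star$ differ by a diagonal unitary, so the two bounds in Eq. (4) coincide. This gives $C_{\rm gen}(H)=2\sqrt{f_2}\,|H_{01}|$, the qubit solution of [7].

For any unitarily invariant norm $\mathcal N$, monotonicity in the singular values and convexity give $\mathcal N(H)\ge\frac12(\lambda_{\max}-\lambda_{\min})\mathcal N(H_\star)$. Together with Eq. (9), this yields
$$\max_{\mathcal N(H)\le1}C_{\rm gen}(H)=\frac{2\sqrt{f_d}}{\mathcal N(\mathrm{diag}(1,1,0,\dots,0))}.$$
Equation (1) is the Hilbert–Schmidt case.

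Finally, Reeb and Wolf [14] showed that $f_d\le\frac14\ln^2(d-1)+1$. A single eigenvalue computation therefore determines $C_{\rm gen}(H)$ within a factor $\kappa^{-1}\sqrt{\ln^2(d-1)+4}=O(\ln d)$.

## III. Hardness of approximating the capacity

We now show that this factor can hardly be improved. We first obtain a small gap between two classes of Hamiltonians. We then amplify the gap without increasing the norm. In the last step we subtract a prescribed amount from the capacity, which turns a large difference into a large ratio.

The first two steps follow the strategy of a Max-Cut gadget and tensor powers, used for matrix $p$-norms in [15]. The last step is needed because tensor powers only add entropies, and so leave their ratios unchanged. Below, $C$, $c$ and the constants in $O(\cdot)$ are positive and independent of all dimensions.

We will use two estimates, proved in Appendices B and C. First, let $\|w\|,\|\psi\|\le1$, and let $q$ be a diagonal matrix with entries $q_j\ge\|w_j\|^2$. Then
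$$|\langle w|(L_\psi-\ln q)\psi\rangle|\le2+\ln(e+\mathrm{Tr}\,q).\tag{10}$$
Indices with $q_j=0$ do not contribute, and we set $\ln q_j=0$ for them. This is a version of the approximate linearity of $\psi\mapsto L_\psi\psi$ found by Kalton and Peck [16].

Second, let $H$ be real symmetric with $\sum_k|H_{jk}|\le R$ for all $j$. Then unit vectors $\psi,\psi'$ satisfy
$$|\Gamma_H(\psi)-\Gamma_H(\psi')|\le CR\,\|\psi-\psi'\|^{1/2}.\tag{11}$$

The initial gap is given by the following proposition, proved in Appendix D.

**Proposition 2.** *There is a constant $\eta>0$ for which the following problem is NP-hard. Given a rational symmetric matrix $H$ with absolute row sums at most $2$, and a rational $\theta\in[1,2]$, distinguish $C_{\rm gen}(H)\le\theta$ from $C_{\rm gen}(H)\ge\theta+\eta$.*

The next proposition amplifies it.

**Proposition 3.** *Let $H$ be real symmetric with absolute row sums at most $2$. For $0<t\le1$ and an integer $m\geq1$, let*
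$$U=(e^{-itH})^{\otimes m},\qquad\hat H=|1\rangle\langle0|\otimes U+|0\rangle\langle1|\otimes U^\dagger.$$
*Then $\|\hat H\|=1$ and*
$$mt\,\big(C_{\rm gen}(H)-C\sqrt t\big)-C\le C_{\rm gen}(\hat H)\le mt\,C_{\rm gen}(H)+C.$$

*Proof.* Define
$$s(w)=-\sum_j\|w_j\|^2\ln\|w_j\|^2,\qquad D_U(w)=s(Uw)-s(w).$$
The function $D_U$ is homogeneous of degree two. Let $P(U)$ be its maximum over unit vectors.

The quantity $P$ is additive under tensor products [5], and we recall the reason. The function $s$ is a sum over the basis states of a spectator system, so homogeneity gives $P(U\otimes\mathbb 1)=P(U)$. Applying the factors one after another proves subadditivity, and product inputs give equality.

Integrating $\Gamma_H$ along a trajectory gives $P(e^{-itH})\le tC_{\rm gen}(H)$. A trajectory starting at an optimal state stays within distance $2t$ of that state. Equation (11) thus gives $P(e^{-itH})\ge t(C_{\rm gen}(H)-C\sqrt t)$. Since $H$ is real, $U^\dagger=\bar U$ and $P(U^\dagger)=P(U)$. It remains to prove that
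$$C_{\rm gen}(\hat H)=P(U)+O(1).\tag{12}$$

Write a unit vector as $\psi=|0\rangle\otimes u+|1\rangle\otimes Uv$. By Eq. (3),
$$\Gamma_{\hat H}(\psi)=2\,\mathrm{Im}\langle v|L_uu\rangle+2\,\mathrm{Im}\langle Uu|L_{Uv}Uv\rangle.$$
Set $q_j=\|u_j\|^2+\|v_j\|^2$ and $q'_j=\|(Uu)_j\|^2+\|(Uv)_j\|^2$. Let $B=\ln q-U^\dagger(\ln q')U$ and $w_\pm=(u\pm iv)/\sqrt2$. Applying Eq. (10) to both terms gives
$$\Gamma_{\hat H}(\psi)=2\,\mathrm{Im}\langle v|B|u\rangle+O(1)=\langle w_+|B|w_+\rangle-\langle w_-|B|w_-\rangle+O(1).$$

For $w=w_\pm$ we have $\|w_j\|^2\le q_j$, and hence
$$0\le\langle w|\ln q|w\rangle+s(w)=\sum_j\|w_j\|^2\ln\frac{q_j}{\|w_j\|^2}\le1.$$
The same holds for $Uw$ and $q'$. Therefore
$$\Gamma_{\hat H}(\psi)=D_U(w_+)-D_U(w_-)+O(1).$$
The vectors $w_\pm$ range over all pairs with $\|w_+\|^2+\|w_-\|^2=1$, and $|D_U(w)|\le P(U)\|w\|^2$. This proves Eq. (12). $\blacksquare$

To subtract a fixed amount from the capacity, we attach a ladder of states of increasing coherence. The ladder has its own Hamiltonian, which can gain coherence only slowly but loses it rapidly in one particular state. The original Hamiltonian is switched on only in that state.

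**Proposition 4.** *Let $H$ be a Hamiltonian of dimension $d$ with $\|H\|\le1$. Let $T\ge0$, let $\ell\ge2$ be an integer, and put $\Lambda=1+T/\ell$. There is an explicit Hamiltonian $H'$ of dimension $d(2^{\ell+1}-2)$ and norm $O(\Lambda)$ such that*
$$\begin{aligned}C_{\rm gen}(H')&\le\max\{C_{\rm gen}(H)-T,\,0\}+C\Lambda\ln\ell,\\ C_{\rm gen}(H')&\ge C_{\rm gen}(H)-T-2\ell-C\Lambda\ln\ell.\end{aligned}$$

*Proof.* On $\mathbb C^\ell$ define
$$Y=\ln2\sum_{j=1}^\ell j\,|j\rangle\langle j|,\qquad|+\rangle=\frac1{\sqrt\ell}\sum_{j=1}^\ell|j\rangle,\qquad|y\rangle=\frac1\ell Y|+\rangle.$$
Let $\Pi=|+\rangle\langle+|$ and $M=(T+\ell)\Pi+\ell\,|y\rangle\langle y|$. Let $F$ be the Hermitian matrix with zero diagonal and
$$F_{jk}=\frac{iM_{jk}}{(k-j)\ln2}\qquad(j\ne k).$$
By construction, $i[F,Y]=\Delta[M]-M$. Commutators of this kind are familiar from the theory of time operators [17].

Hilbert's inequality [18] states that the matrix with off-diagonal entries $1/(k-j)$ and zero diagonal has norm at most $\pi$. All entries of $|+\rangle$ and $|y\rangle$ lie in $[0,\ell^{-1/2}]$. It follows that $\|F\|=O(\Lambda)$ and $0\le\Delta[M]\le2\Lambda$.

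Let $V$ be the isometry that sends $|j\rangle$ to the uniform superposition of a block of $2^j$ basis states, with disjoint blocks for different $j$. We define
$$G=H\otimes\Pi+\mathbb 1\otimes F,\qquad H'=VGV^\dagger,$$
where $V$ acts on the second factor. The norm of $G$ is at most $\gamma=1+\|F\|=O(\Lambda)$.

Let $\Psi$ be any unit vector, not necessarily in the range of $V$. Put $u=V^\dagger\Psi$ and $u_+=(\mathbb 1\otimes\langle+|)u$. We claim that
$$\Gamma_{H'}(\Psi)=\Gamma_H(u_+)+\langle u|\,i[G,\mathbb 1\otimes Y]\,|u\rangle+O(\Lambda\ln\ell).\tag{13}$$

To see this, label the basis of the first factor by $k$, and define
$$p_k=\gamma^{-2}\sum_j\|(Gu)_{kj}\|^2+\|(Hu_+)_k\|^2+\frac1d.$$
Then $\sum_kp_k\le3$. Let $q$ take the value $2^{-j}p_k$ on every basis state with first label $k$ in block $j$. We have $\mathrm{Tr}\,q\le3\ell$, and $q$ dominates the squared component norms of $w=VGu/\gamma$. Since $V^\dagger\ln q=(\ln p\otimes\mathbb 1-\mathbb 1\otimes Y)V^\dagger$, Eqs. (3) and (10) give
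$$\Gamma_{H'}(\Psi)=2\,\mathrm{Im}\langle Gu|(\ln p\otimes\mathbb 1-\mathbb 1\otimes Y)u\rangle+O(\Lambda\ln\ell).$$
The term containing $Y$ is the commutator in Eq. (13). The matrix $F$ does not contribute to the other term, because $\ln p\otimes F$ is Hermitian. That term is therefore $2\,\mathrm{Im}\langle Hu_+|(\ln p)u_+\rangle$, which equals $\Gamma_H(u_+)+O(1)$ by Eq. (10). This proves Eq. (13).

Now $[\Pi,Y]=\ell(|+\rangle\langle y|-|y\rangle\langle+|)$. From $\|H\|\le1$ and the Cauchy–Schwarz inequality we obtain
$$H\otimes i[\Pi,Y]\le\ell\,\mathbb 1\otimes(\Pi+|y\rangle\langle y|).$$
Adding $\mathbb 1\otimes(\Delta[M]-M)$ gives
$$i[G,\mathbb 1\otimes Y]\le-T\,\mathbb 1\otimes\Pi+2\Lambda.$$
Equation (13) then implies
$$\Gamma_{H'}(\Psi)\le(C_{\rm gen}(H)-T)\|u_+\|^2+O(\Lambda\ln\ell),$$
which proves the upper bound.

For the lower bound take $\Psi=\psi\otimes V|+\rangle$, with $\psi$ optimal for $H$. The claim follows from Eq. (13), since $\langle+|[\Pi,Y]|+\rangle=0$ and $\langle+|M|+\rangle\le T+2\ell$. $\blacksquare$

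In the following theorem, the input is a $d\times d$ Hermitian matrix with rational real and imaginary parts. To approximate within a factor $\alpha$ means to return a number between $C_{\rm gen}(H)/\alpha$ and $C_{\rm gen}(H)$.

**Theorem 5.** *No polynomial-time algorithm approximates $C_{\rm gen}$ within*

1. *any constant factor, unless $\mathrm P=\mathrm{NP}$;*
2. *a factor $(\ln d)^{1-\varepsilon}$ for any fixed $0<\varepsilon<1$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$;*
3. *a factor $\ln d/(\ln\ln d)^3$ for all large $d$, unless $\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$.*

*Proof.* Take an instance $(H,\theta)$ of Proposition 2, of dimension $N$. Let $C$ be the constant of Proposition 3, and fix a rational $0<t\le1$ with $C\sqrt t\le\eta/2$. For an integer $m$, form $\hat H$ and set $T=mt\theta+C$. The two cases of Proposition 2 become
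$$C_{\rm gen}(\hat H)\le T\qquad\text{and}\qquad C_{\rm gen}(\hat H)\ge T+\frac{mt\eta}2-2C.$$

Apply Proposition 4 to $\hat H$ with $\ell=\lfloor mt\eta/8\rfloor$, so that $\Lambda=O(1)$. For all $m$ above a constant, the two cases become
$$C_{\rm gen}(H')=O(\ln m)\qquad\text{and}\qquad C_{\rm gen}(H')\ge cm.$$
The dimension of $H'$ satisfies $\ln d=\Theta(m\ln N)$.

The entries of $H'$ can be computed to accuracy $d^{-2}$ in time polynomial in $d$. By Eq. (9) and the linearity of $\Gamma_H$ in $H$, this rounding changes the capacity by $O(\ln d/d)$. A polynomial-time approximation within a factor smaller than $cm/\ln m$ would therefore solve an NP-hard problem in time $N^{O(m)}$.

For the first claim, let $m$ be a large constant. For the second, take $m=\lceil(\ln N)^{2/\varepsilon}\rceil$, so that $(\ln d)^{1-\varepsilon}=O(m^{1-\varepsilon/2})$. For the third, take $m=\lceil N^\delta\rceil$ with arbitrarily small fixed $\delta>0$, so that $\ln d/(\ln\ln d)^3=O(m/\ln^2m)$. $\blacksquare$

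We note a by-product of the construction. Take $H=0$ in dimension one and $T=\ell$ in Proposition 4, and let $d$ be the dimension of $H'$. Then $H'$ has bounded norm and capacity $O(\ln\ln d)$. On the other hand, Eq. (13) with $\Psi=V|+\rangle$ gives $C_{\rm gen}(-H')=\Omega(\ln d)$. A Hamiltonian can thus destroy coherence faster than it can create it, by a factor of order at least $\ln d/\ln\ln d$. Theorem 1 limits this factor to $O(\ln d)$. A related asymmetry is known for the entangling and disentangling powers of gates [19].

## IV. Conclusions

We have found the optimal two-sided comparison between the coherence generating capacity of a Hamiltonian and the operator norm of its off-diagonal part. In particular, every Hamiltonian generates coherence at a rate of at least $\kappa\|K\|$, about $1.29\,\|K\|$ bits per unit time, from an input that can be found efficiently. The comparison fixes the capacity within a factor $O(\ln d)$. Unless NP has subexponential algorithms in the sense of Theorem 5, this factor is optimal up to powers of $\ln\ln d$.

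It remains open whether a factor $\Omega(\ln d)$ is already NP-hard. It would also be useful to identify physically motivated families, such as local Hamiltonians on a lattice, for which the capacity can be computed accurately.

## Appendix A: Proof of Eq. (8)

With $u=\ln\tau$, the claim is that the even function $\sqrt{x^2+u^2}/\cosh(u/2)$ is maximal at $u=x$. For $u=2w>0$, its derivative has the sign of
$$4(w\coth w-w^2)-x^2.$$
This expression vanishes at $u=x$, because $\coth(x/2)=x$. It is strictly decreasing, since $w\coth w\geq1$ implies
$$\frac d{dw}(w\coth w-w^2)=-w+(1-w\coth w)\coth w<0.$$
Hence $u=x$ is the maximum.

## Appendix B: Proof of Eq. (10)

Put $a_j=\|\psi_j\|^2$ and $b_j=\|w_j\|^2$. Only indices with $a_jb_j>0$ contribute, and the left-hand side is at most
$$\sum_j\sqrt{a_jb_j}\,\Big|\ln\frac{a_j}{b_j}\Big|+\sum_j\sqrt{a_jb_j}\,\ln\frac{q_j}{b_j}.$$
The inequality $\sqrt{ab}\,|\ln(a/b)|\le|a-b|$ between the geometric and logarithmic means bounds the first sum by $2$.

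By the Cauchy–Schwarz inequality, the square of the second sum is at most $\sum_jb_j\ln^2(e+q_j/b_j)$. The function $\ln^2(e+\tau)$ is concave for $\tau\ge0$. Jensen's inequality, with the remaining weight $1-\sum_jb_j$ placed at $\tau=0$, bounds this by $\ln^2(e+\mathrm{Tr}\,q)$.

## Appendix C: Proof of Eq. (11)

For real symmetric $H$, Eq. (3) reads
$$\Gamma_H(\psi)=\sum_{j<k}H_{jk}\,\Phi(\psi_j,\psi_k),\qquad\Phi(a,b)=2\,\mathrm{Im}\langle a|b\rangle\ln\frac{\|b\|^2}{\|a\|^2}.\tag{14}$$
The function $\Phi$ is symmetric and homogeneous of degree two. For $\|b\|\le\|a\|\le1$ we have
$$\big\|a\ln\|a\|-b\ln\|b\|\big\|\le\|a-b\|\ln\frac1{\|a\|}+\|b\|\ln\frac{\|a\|}{\|b\|}\le\|a-b\|\Big(1+\ln\frac2{\|a-b\|}\Big).$$
Hence $\Phi$ is Hölder continuous with exponent $1/2$ on the unit ball, with an absolute constant. By homogeneity, any two pairs $z=(a,b)$ and $z'=(a',b')$ satisfy
$$|\Phi(z)-\Phi(z')|\le C(\|z\|^2+\|z'\|^2)^{3/4}\,\|z-z'\|^{1/2}.$$
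We sum this with weights $|H_{jk}|$ and apply Hölder's inequality with exponents $4/3$ and $4$. The result is at most $C(2R)^{3/4}(R\|\psi-\psi'\|^2)^{1/4}$, as claimed.

## Appendix D: Proof of Proposition 2

We construct a Hamiltonian $H_0$ whose optimal states encode bit strings, and add a small perturbation that evaluates a cut.

We use the following form of the hardness of Max-Cut [20,21]. There are constants $D$ and $\eta_0>0$ such that, given a graph of maximum degree at most $D$ and a number $\nu$, it is NP-hard to distinguish $\mathrm{mc}\le\nu$ from $\mathrm{mc}\ge(1+\eta_0)\nu$. Here $\mathrm{mc}$ is the size of a maximum cut. If the graph has $E$ edges, then $E/2\le\mathrm{mc}\le E$. We may therefore assume that $E/2\le\nu\le E$, and also that there are no isolated vertices.

**A single edge.** The function $\varphi(u)=2u/\cosh u$ satisfies $(\ln\varphi)''<0$ for $u>0$, and it vanishes at $0$ and at infinity. It thus has a unique, nondegenerate maximum $\beta\approx1.3255$, attained at $u_0\approx1.1997$. Set
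$$r=e^{u_0},\qquad\omega=ir,\qquad\operatorname{dist}(a,b)=\min_\pm\|b-\omega^{\pm1}a\|.$$
We claim that
$$\beta(\|a\|^2+\|b\|^2)-\Phi(a,b)\ge c\,\operatorname{dist}(a,b)^2,\tag{15}$$
and that the left-hand side vanishes for $b=\omega^{\pm1}a$.

Exchanging $a$ and $b$ changes $\operatorname{dist}$ by a factor of at most $r$. By homogeneity and continuity, we may thus assume that $0<\|a\|\le\|b\|$ and $\|a\|^2+\|b\|^2=1$. Let $\hat a,\hat b$ be the normalized vectors, and let $u=\ln(\|b\|/\|a\|)$. The left-hand side of Eq. (15) equals
$$\beta-\varphi(u)+\tfrac12\varphi(u)\,\|\hat b-i\hat a\|^2,$$
which vanishes for $b=\omega a$. For $|u-u_0|\le1$, it is at least a constant times $(u-u_0)^2+\|\hat b-i\hat a\|^2$, and hence at least $c\|b-\omega a\|^2$. For other $u$, it is bounded below by a positive constant, while $\operatorname{dist}(a,b)$ is bounded above. This proves the claim.

**The unperturbed Hamiltonian.** Let $n=QE$, where the integer constant $Q\ge2$ is fixed below. Divide $6n$ basis states into layers $A_1,A_2,A_3,A_4$ of sizes $n,2n,2n,n$. The real symmetric matrix $H_0$ has

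- all entries between $A_1$ and $A_2$ equal to $1/(2n)$,
- all entries between $A_2$ and $A_3$ equal to $1/(4n)$,
- all entries between $A_3$ and $A_4$ equal to $1/(2n)$.

Its other entries vanish, so every row sums to one. Equations (14) and (15) give, for unit $\psi$,
$$\delta:=\beta-\Gamma_{H_0}(\psi)\ge c\sum_{j<k}(H_0)_{jk}\operatorname{dist}(\psi_j,\psi_k)^2.\tag{16}$$

Call a unit vector a *height state* if $\psi_j=\omega^{h_j}\xi$ for a fixed vector $\xi$, where the $h_j$ are integers with $|h_j-h_k|=1$ whenever $j$ and $k$ lie in consecutive layers. Height states have $\delta=0$.

**Stability.** We show that every unit $\psi$ is within distance $O(\delta^{1/4})$ of a height state, uniformly in $n$. It suffices to consider small $\delta$. Put $g_j=\sqrt n\,\psi_j$. By Eq. (16), the mean of $\operatorname{dist}(g_j,g_k)^2$ over pairs from any two consecutive layers is $O(\delta)$.

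By averaging, there is $j_0\in A_2$ such that, with $\xi=g_{j_0}$, the mean of $\operatorname{dist}(\xi,g_k)^2$ over $k\in A_1\cup A_3$ is $O(\delta)$. Averaging again, there is $k_0\in A_3$ such that both $\operatorname{dist}(\xi,g_{k_0})^2$ and the mean of $\operatorname{dist}(g_{k_0},g_j)^2$ over $j\in A_2\cup A_4$ are $O(\delta)$. Hence there are $h_j\in\{-2,\dots,2\}$ with
$$\frac1n\sum_j\|g_j-\omega^{h_j}\xi\|^2=O(\delta).$$
In particular, $\|\xi\|$ lies between two positive constants.

If $|h_j-h_k|\ne1$, then $\operatorname{dist}(\omega^{h_j}\xi,\omega^{h_k}\xi)\ge c$. Since $\operatorname{dist}$ is Lipschitz, such pairs make up a fraction of at most $C\delta$ of the pairs between any two consecutive layers.

Call a value of $h$ *frequent* in a layer if it occupies a fraction greater than $\sqrt{C\delta}$ of that layer. For small $\delta$ every layer has a frequent value, and frequent values in consecutive layers must differ by exactly one. Replace each infrequent value by a frequent value of the same layer. This alters a fraction $O(\sqrt\delta)$ of the $h_j$, and so moves the vector with components $\omega^{h_j}\xi/\sqrt n$ by $O(\delta^{1/4})$. Normalizing it gives the required height state.

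**The perturbation.** Following Alon and Naor [22], form a matrix $W$ with one column for each vertex. For each edge $\{v,w\}$ it has the two rows $\pm(\mathbf e_v-\mathbf e_w)$. Pad $W$ with zeros to size $n\times n$. Its row and column sums vanish, and
$$\max_{\sigma,\tau\in\{\pm1\}^n}\sigma^TW\tau=4\,\mathrm{mc}.$$
Let $H_1$ be the real symmetric matrix that couples $A_1$ to $A_4$ through $W$. Its absolute row sums are at most $2D$. Let $\mu$ be the maximum of $\Gamma_{H_1}$ over height states.

If $h$ is constant on $A_1$ or on $A_4$, then $\Gamma_{H_1}=0$. Otherwise $h$ must be constant on $A_2$ and on $A_3$. After a common shift of $h$, its values on these two layers are $(0,1)$ or $(1,0)$. The second case is the mirror image of the first, with $W$ replaced by $W^T$, so we treat the first.

In that case $h_j=\sigma_j$ on $A_1$ and $h_k=1+\tau_k$ on $A_4$, with arbitrary signs $\sigma_j,\tau_k$. For $(\sigma_j,\tau_k)=(1,1),(1,-1),(-1,1),(-1,-1)$, the value of $\Phi(\psi_j,\psi_k)$ is $4\|\xi\|^2\ln r$ times
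$$r^3,\qquad r,\qquad-3r,\qquad r^{-1},$$
respectively. Expand this function in $1,\sigma_j,\tau_k,\sigma_j\tau_k$. Only the last term survives summation against $W$, and so
$$\Gamma_{H_1}(\psi)=\frac{(r^2+1)^2\ln r}{r}\,\|\xi\|^2\,\sigma^TW\tau.$$

Normalization gives
$$\|\xi\|^{-2}=\sum_jr^{2h_j}\ge n(r^{-2}+3+2r^2).$$
At most $4E$ signs belong to nonzero rows or columns of $W$. Setting all other signs to $-1$ makes this bound tight up to a factor $1+O(1/Q)$. Hence, for an absolute constant $c_1>0$,
$$\big(1-O(1/Q)\big)\,c_1\frac{\mathrm{mc}}n\le\mu\le c_1\frac{\mathrm{mc}}n.$$
Fix $Q$ so large that the two Max-Cut cases give, respectively,
$$\mu\le c_1\frac\nu n\qquad\text{and}\qquad\mu\ge\Big(1+\frac{\eta_0}2\Big)c_1\frac\nu n.\tag{17}$$

**The gap.** Let $H=H_0+\epsilon H_1$. Height states show that $C_{\rm gen}(H)\ge\beta+\epsilon\mu\geq\beta$. Equation (14) and the bound $|\Phi(a,b)|\le\beta(\|a\|^2+\|b\|^2)$ give $|\Gamma_{H_1}|\le2D\beta$ on unit vectors. An optimal state for $H$ therefore has $\delta\le2D\beta\epsilon$, and so lies within $O(\epsilon^{1/4})$ of a height state. Applying Eq. (11) to $H_1$, we obtain
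$$\beta+\epsilon\mu\le C_{\rm gen}(H)\le\beta+\epsilon\mu+O(\epsilon^{9/8}).$$

Since $1/(2Q)\le\nu/n\le1/Q$, the two bounds in Eq. (17) differ by at least a positive constant. For a sufficiently small rational constant $\epsilon$, the two cases therefore give $C_{\rm gen}(H)\le\theta$ and $C_{\rm gen}(H)\ge\theta+\eta$. Here $\eta>0$ is a constant, and $\theta\in[1,2]$ is an efficiently computable rational number. For $\epsilon\le1/(2D)$, the absolute row sums of $H$ are at most $2$. $\blacksquare$
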